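\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Quartic field theories in non-integer dimension.\\ Divergence for fermions and failure of Borel summability for bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the perturbation series of quartic Euclidean field theories, continued analytically in the dimension $d$ of space. In integer dimension, and with cutoffs, these series converge for fermions and are Borel summable for bosons with a positive interaction. We prove that both properties can be lost in the continuation. For the massive $\psi^4_d$ model of $N\ge4$ symplectic fermions, the renormalized series diverges factorially for all $d$ with $\re d<4$, except for a set of zero capacity. For an explicit two-component bosonic model, with a strictly positive quartic potential and a Gaussian propagator, the Borel transform has a singularity on the positive axis for all $d$, again except for a set of zero capacity. The proof combines bounds uniform in $d$, potential theory, and an exact analysis at $d=-4$, where both models reduce to finite-dimensional integrals.
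\end{abstract}

\tableofcontents

\section{Introduction}

After the work of Wilson and Fisher \cite{WF,Wi}, it became customary to treat the dimension $d$ of space as a continuous parameter of quantum field theory. Every scalar Feynman amplitude has a canonical analytic continuation in $d$, so this practice has a clear meaning order by order in the coupling. Whether it has a meaning beyond perturbation theory is an old question. It was discussed by Rivasseau and Wightman in 1980 \cite{RWi} and is still open; see \cite{DLR} for a recent account. There is no space $\RR^d$ on which to build a functional integral, so the natural strategy is to recover the theory from its perturbation series. In integer dimension two mechanisms make this possible.

The first is Borel summation. The $\phi^4$ model is Borel summable in dimensions two and three \cite{EMS,MS}, and in every integer dimension in the presence of cutoffs; see \cite{MR} for a proof by the loop vertex expansion. For complex $d$ with $\re d<4$, Rivasseau and Speer \cite{RS} showed that the Borel transform exists near the origin. Rivasseau and Wang \cite{RW10,RW14} observed that the loop vertex expansion is a regrouping of graphs which makes sense for any $d$. They conjectured that it yields the Borel sum of the massive $\phi^4_d$ series for all real $0\le d<2$.

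The second is plain convergence. For fermions the graphs of a given order combine into determinants, and the Gram--Hadamard inequality gives a non-zero radius of convergence \cite{GK,Le}. For symplectic fermions with a long-range kinetic term in $d=1,2,3$, this even yields a non-Gaussian fixed point analytic in the distance from marginality \cite{GMR}. The relation of that construction to the Wilson--Fisher expansion is among the open questions of \cite{GMR}. Symplectic fermions have the Feynman rules of the $O(n)$ model at negative even $n$, where the instanton contribution to large orders \cite{Li,BLZ} vanishes \cite{Po}. It vanishes because of the integral over the $O(n)$ orientation of the instanton, which does not involve $d$. One could therefore hope to define these models in non-integer dimension by simply summing their series.

Some pathologies of non-integer dimension are known, such as states of negative norm \cite{HRR} and branch cuts in $d$ for certain observables of gauge theories \cite{DLR}. They do not concern summability. As far as we know, the upper bound of \cite{RS} is the strongest earlier result on the two mechanisms at non-integer $d$.

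In this paper we show that neither mechanism extends, in general, to non-integer dimension. We obtain two {\bf main results}:
\begin{enumerate}
\item The renormalized series of the massive $\psi^4_d$ model, without cutoffs, diverges like $k!$ for all $d$ with $\re d<4$ outside a set of zero logarithmic capacity. In particular, it diverges for almost every real $d<4$.
\item There is a bosonic model, with a smooth propagator and a strictly positive local quartic interaction, whose Schwinger functions fail to be Borel summable for all $d$ outside a set of zero capacity.
\end{enumerate}

These results have three limitations. We do not determine the exceptional sets. Our bosonic model has two components and a Gaussian propagator, so the conjecture of \cite{RW10,RW14} remains undecided in its literal form, for one component with propagator $1/(p^2+m^2)$; what we disprove is its analogue for general positive quartic models with cutoffs. Finally, we study expansions in the coupling at fixed $d$, and make no claim on the expansion of critical exponents in $4-d$.

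\bigskip

{\bf Outline.} Section \ref{sec2} introduces the two models and states the results, Theorems \ref{Th1} and \ref{Th2}. Section \ref{sec3} contains a lemma that transports singularities from one value of $d$ to almost all others, and Section \ref{sec4} proves the bounds needed to apply it. Sections \ref{sec5} and \ref{sec6} exhibit the singularities at $d=-4$ and complete the proofs. Two explicit Gaussian computations are deferred to the appendices.

\section{The models and the main results}\label{sec2}

\subsection{Massive symplectic fermions}

Let $N=2r\ge4$, and let $\psi_j,\bar\psi_j$, $j=1,\dots,r$, be scalar Grassmann fields with the $Sp(N)$ invariant action
\begin{equation}\label{action}
\int\Big[\sum_j\bar\psi_j(m^2-\Delta)\psi_j+\lambda(\bar\psi\psi)^2\Big],\qquad \bar\psi\psi:=\sum_j\bar\psi_j\psi_j .
\end{equation}
In dimension $d\in\CC$, the amplitude of a connected graph $G$ at zero external momenta is
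\begin{equation}\label{amp}
\int_{\alpha_e>0}d\alpha\;e^{-m^2|\alpha|}\,U_G(\alpha)^{-d/2},\qquad |\alpha|=\sum_e\alpha_e,\qquad U_G(\alpha)=\sum_{T}\prod_{e\notin T}\alpha_e ,
\end{equation}
where $e$ runs over the lines of $G$ and $T$ over its spanning trees. We omit a factor $(4\pi)^{-d/2}$ per loop, which amounts to a rescaling. The integral converges for $\re d<2$. Setting $m=1$, we obtain three formal series in $\lambda$: the pressure $P$, which is the sum of the connected vacuum graphs, and the specific heat and susceptibility,
\[
C=\int dx\,\langle\bar\psi\psi(0);\bar\psi\psi(x)\rangle,\qquad
\chi=\int dx\,\langle\psi_1(0)\bar\psi_1(x)\rangle=1+O(\lambda).
\]
The semicolon denotes truncation. We write $f_k$ for the $k$-th coefficient of a series $f$.

To go beyond $\re d=2$ one expands, as usual, at fixed renormalized mass $m_R^2=1/\chi$. By dimensional analysis, the renormalized specific heat is the series $C^R$ defined by
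\begin{equation}\label{CR}
C(\lambda)=\chi(\lambda)^{2-d/2}\,C^R\big(\lambda\,\chi(\lambda)^{2-d/2}\big).
\end{equation}
It is given by the same graphs as $C$, with each self-energy insertion subtracted at zero momentum. Its coefficients $C^R_k(d)$ are analytic for $\re d<4$, see Proposition \ref{prop:F}.

\subsection{Bosons with a Gaussian propagator}

Let $\phi=(\phi_1,\dots,\phi_n)$ be a real field with covariance $\delta_{ab}e^{-|x-y|^2}$ and interaction
\[
\lambda\,(\kappa/\pi)^{d/2}\int dx\,V(\phi(x)),\qquad\kappa:=27/8,
\]
where $V$ is a homogeneous quartic polynomial. The prefactor is positive for real $d$, and its role will be clear in Section \ref{sec4}. Integrating over the positions of the vertices, we find that the Schwinger function $\mathcal S=\langle\phi_{a_1}(x_1)\cdots\phi_{a_p}(x_p)\rangle$ has coefficients
\begin{equation}\label{Sk}
\mathcal S_k(d,X)=\frac{(-1)^k}{k!}\sum_G v(G)\,\big(\kappa^{-k}\det L_G\big)^{-d/2}\,e^{-\tr M_GX},\qquad X_{ij}=x_i\cdot x_j .
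\end{equation}
Here $G$ runs over the pairings of the $4k+p$ half-lines that have no vacuum component, and $v(G)$ is the contraction along $G$ of the coefficients of $V$. The matrix $L_G$ is the $k\times k$ block of the graph Laplacian indexed by the internal vertices, and $M_G$ is its $p\times p$ Schur complement.

Formula \eqref{Sk} defines $\mathcal S_k$ as an entire function of $d$ and of the symmetric matrix $X$. As always in dimensional continuation, a configuration of points is specified by its Gram matrix $X$. The Borel transform is
\[
B(t;d,X)=\sum_{k\ge0}\mathcal S_k(d,X)\,\frac{t^k}{k!}.
\]
We say that a power series \emph{continues along} $[0,T]$ if it is the Taylor series at $0$ of a function holomorphic in a neighborhood of this segment. Borel summability requires that $B$ continue along $[0,T]$ for every $T>0$.

Our example has $n=2$ and, for a small fixed $\eps>0$,
\begin{equation}\label{V}
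V(\phi)=\eps\phi_1^4-\frac12\phi_1^2\phi_2^2+\frac{\phi_2^4}{12\eps}
=\frac{(\phi_2^2-3\eps\phi_1^2)^2}{12\eps}+\frac{\eps}{4}\phi_1^4 .
\end{equation}
Note that $V(\phi)>0$ for all $\phi\ne0$.

\subsection{Main results}

A subset of $\CC$ is \emph{polar} if it has zero outer logarithmic capacity. Polar sets have Hausdorff dimension zero. A statement that holds outside a polar set therefore holds for almost every real $d$.

\begin{theorem}[Divergence of the fermionic series]\label{Th1}
For every even $N\ge4$ there is a polar set $\mathcal E$ such that, if $\re d<4$ and $d\notin\mathcal E$,
\[
0<\limsup_{k\to\infty}\big(|C^R_k(d)|/k!\big)^{1/k}<\infty .
\]
The same holds for $P_k(d)$ if $\re d<2$ and $d\notin\mathcal E$.
\end{theorem}

In particular, there is no interval of dimensions, however short, on which these series converge.

\begin{theorem}[Failure of Borel summability]\label{Th2}
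Let $V$ be as in \eqref{V}, with $\eps>0$ small enough, and let $B$ be the Borel transform of $\langle\phi_1(x_1)\cdots\phi_1(x_4)\,\phi_2(x_5)\cdots\phi_2(x_8)\rangle$. There is a polar set $\mathcal E'$ such that, for every $d\notin\mathcal E'$ and Lebesgue almost every real symmetric $X$, the series $B(\,\cdot\,;d,X)$ converges near $0$ but does not continue along $[0,6]$.
\end{theorem}

\begin{remark}
Exceptional sets must be allowed for. At $d=1$ the fermionic series converge by the determinant bounds of \cite{GK,Le}. In positive integer dimension the potential \eqref{V}, a sum of two squares, is of the type treated by the loop vertex expansion \cite{MR}. We do not use either fact.
\end{remark}

\subsection{Structure of the proof}

The coefficients of the Borel transforms are analytic in $d$, so their exponential growth rates are essentially subharmonic functions of $d$. Given suitable upper bounds, a singularity at one value of $d$ then forces a singularity at all values outside a polar set. This principle belongs to the theory of separate analyticity \cite{Si}, and was used in \cite{PM} to prove generic divergence in small divisor problems.

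For Theorem \ref{Th1} it suffices to have a bound $K^kk!$, locally uniform in $d$. For Theorem \ref{Th2} we must also keep the singularity on the positive axis, and this requires a constant $K$ that is independent of $d$. We obtain it from the fact that all but a super-exponentially small fraction of the graphs have $\kappa^{k+o(k)}$ spanning trees.

The value that we can analyze is $d=-4$. There the Feynman rules are those of a space with four Grassmann coordinates \cite{PS,DH}. A fermionic field on this space has commuting components, and these carry an instanton which locks the flavor index to the coordinates. A bosonic field has components of spin two, which become massless at a finite positive action for the non-convex potential \eqref{V}. Additional instantons described by superintegrals are also known in matrix models \cite{MSS}.

\section{Power series depending analytically on a parameter}\label{sec3}

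A subset of $\CC^\nu$ is \emph{pluripolar} if it is locally contained in the $-\infty$ set of a plurisubharmonic (psh) function which is not identically $-\infty$. For $\nu=1$ this means polar. We use the following standard facts; see \cite{Ra} for $\nu=1$, and \cite{BT,Kl} in general.
\begin{itemize}
\item[(a)] A countable union of pluripolar sets is pluripolar. A pluripolar set meets $\RR^\nu$ in a Lebesgue null set.
\item[(b)] Let $u_k$ be psh and locally uniformly bounded above on a connected open set, and let $u=\limsup u_k$. The upper semicontinuous regularization $u^*\ge u$ is psh or identically $-\infty$, and $\{u<u^*\}$ is pluripolar.
\item[(c)] If moreover $u\le0$ everywhere, then $\limsup_k\sup_Ku_k\le0$ on every compact set $K$ (Hartogs' lemma).
\item[(d)] A psh function on $\CC^\nu$ which is bounded above is constant.
\end{itemize}

\begin{lemma}\label{lem:transfer}
Let $b_k$ be holomorphic on a connected open set $\Omega\subset\CC^\nu$, and let $b(t,z)=\sum_kb_k(z)t^k$.
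\begin{enumerate}
\item[(i)] Suppose that the functions $|b_k|^{1/k}$, $k\ge1$, are locally uniformly bounded, and that $b(\cdot,z_0)$ is not entire for some $z_0$. Then the set of $z$ for which $b(\cdot,z)$ is entire is pluripolar.
\item[(ii)] Suppose that $\Omega=\CC^\nu$ and that $b$ is holomorphic in $\{|t|<t_0\}\times\CC^\nu$ for some $t_0>0$. If $b(\cdot,z)$ continues along $[0,T]$ for all $z$ in a non-pluripolar set, then $b$ continues holomorphically to $\mathcal U\times\CC^\nu$, for some neighborhood $\mathcal U$ of $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply (b) to $u_k=k^{-1}\log|b_k|$. We have $u^*(z_0)\ge u(z_0)>-\infty$. Hence $\{u=-\infty\}\subset\{u<u^*\}\cup\{u^*=-\infty\}$ is pluripolar.

(ii) By (a), there are an integer $j$ and a non-pluripolar set $Z$ such that, for $z\in Z$, $b(\cdot,z)$ continues to $\mathcal U=\{t:\operatorname{dist}(t,[0,T])<1/j\}$. Let $f$ map the unit disk conformally onto $\mathcal U$, with $f(0)=0$, and expand $b(f(w),z)=\sum_kc_k(z)w^k$. The $c_k$ are entire.

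Choose $\rho\in(0,1)$ such that $|f|\le t_0/2$ on $|w|\le\rho$. By Cauchy's estimate, the functions $u_k=k^{-1}\log|c_k|$ are locally uniformly bounded above, and $u\le-\log\rho$ on all of $\CC^\nu$. By (b) and (d), $u^*$ is constant, possibly $-\infty$. Since $u\le0$ on $Z$, and $Z$ is not contained in $\{u<u^*\}$, this constant is at most $0$. By (c), $\sum_kc_k(z)w^k$ converges locally uniformly in $\{|w|<1\}\times\CC^\nu$.
\end{proof}

\section{Bounds uniform in the dimension}\label{sec4}

In this section we verify the growth hypotheses of Lemma \ref{lem:transfer} for the two models.

\subsection{The fermionic model}

The following is a version of the bound of \cite{RS}. We give a proof, because we need local uniformity in $d$ for our subtraction scheme.

\begin{proposition}\label{prop:F}
The functions $C^R_k$ are analytic in $\{\re d<4\}$. On each compact subset there is $K$ such that $|C^R_k(d)|\le K^{k+1}k!$ for all $k$. The same holds for $P_k$ in $\{\re d<2\}$.
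\end{proposition}

\begin{proof}
At order $k$ there are at most $r^{2k+2}(2k+2)!$ Wick contractions, with a prefactor $1/k!$. It therefore suffices to bound each amplitude exponentially in its number of vertices. For $P$, this follows from \eqref{amp} and
\begin{equation}\label{Ucrude}
\prod_e\min(1,\alpha_e)\le U_G(\alpha)\le\prod_e(1+\alpha_e).
\end{equation}

For $C^R$, regard each of the two insertions of $\bar\psi\psi$ as a four-valent vertex with two external legs. A connected set of $i$ lines touching $v$ vertices then has $n_{\rm leg}=4v-2i$ legs, and $i/2+1-n_{\rm leg}/4$ loops. Call a connected graph a \emph{skeleton} if every proper connected set of its lines has at least four legs. Each graph for $C^R$ is obtained from a skeleton with four legs by replacing the lines with chains of one-particle irreducible (1PI) self-energy graphs. Each 1PI self-energy graph is obtained in the same way from a 1PI skeleton with two legs.

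Let $\Gamma$ be a skeleton with $l$ lines. Set $\iota=0$ if it has four legs and $\iota=1$ if it has two. We claim that, locally uniformly in $\re d<4$,
\begin{equation}\label{skel}
\int d\alpha\;|\alpha|^\iota\,e^{-|\alpha|/4}\,U_\Gamma^{-\re d/2}\le K_0^{\,l}.
\end{equation}
For $\re d\le0$ this follows from \eqref{Ucrude}. Otherwise, order the lines so that $\alpha_1\le\dots\le\alpha_l$, and let $\ell_i$ be the number of loops formed by the first $i$ lines. Then $\ell_i\le i/2$ for $i<l$, and $\ell_l=(l+\iota)/2$. The lines with $\ell_i=\ell_{i-1}$ form a spanning tree. Hence, summing by parts in the exponent,
\[
U_\Gamma\ge\prod_i\alpha_i^{\ell_i-\ell_{i-1}}
=\alpha_l^{\iota/2}\prod_i\alpha_i^{1/2}\prod_{i<l}\Big(\frac{\alpha_{i+1}}{\alpha_i}\Big)^{i/2-\ell_i}
\ge\alpha_l^{\iota/2}\prod_i\alpha_i^{1/2}.
\]
Since $|\alpha|\le l\alpha_l$, the integrand in \eqref{skel} is at most $l(1+|\alpha|)e^{-|\alpha|/4}\prod_i\alpha_i^{-\re d/4}$. This proves the claim.

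We now write the value of each subtracted chain at momentum $p$ as $\int_0^\infty\rho(\alpha)e^{-\alpha p^2}d\alpha$. Inserting the chain in a line $e$ replaces $e^{-\alpha_e}$ by $\rho(\alpha_e)$ in \eqref{amp}. This rule is valid for all $d$. Indeed, if a two-terminal subgraph $\gamma$ of $G$ is replaced by one line, whose parameter is the effective resistance of $\gamma$, then $U_G$ is divided by $U_\gamma$.

Let $\gamma$ be a 1PI self-energy graph with skeleton $\Gamma$, whose lines carry the densities $\rho_e$. Its value is
\[
\Sigma_\gamma(p^2)=\int\prod_e\rho_e(\alpha_e)d\alpha_e\;U_\Gamma^{-d/2}e^{-Rp^2},
\]
where $R=R(\alpha)$ is the effective resistance between the two external vertices. If these are distinct, they are joined by two paths with no common line. So $R\le|\alpha|/2$ in all cases. The function $(e^{-Rp^2}-1)/(p^2+1)$ has density $h_R(\alpha)=e^{R-\alpha}\mathbf 1_{\alpha>R}-e^{-\alpha}$. In the norm $\|h\|=\int_0^\infty|h|e^{\alpha/2}d\alpha$,
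\[
\|h_R\|=2(1-e^{-R/2})+2e^{R/2}(1-e^{-R})\le3Re^{R/2}\le2|\alpha|e^{|\alpha|/4}.
\]

Let $\sigma_\gamma$ be the density of $(\Sigma_\gamma(p^2)-\Sigma_\gamma(0))/(p^2+1)$. If $|\rho_e(\alpha)|\le A_ee^{-\alpha/2}$ for all $e$, then \eqref{skel} gives $\|\sigma_\gamma\|\le2K_0^l\prod_eA_e$. Conversely, a chain made of $\gamma_1,\dots,\gamma_s$ has density $e^{-\alpha}*\sigma_{\gamma_1}*\dots*\sigma_{\gamma_s}$, which is bounded by $e^{-\alpha/2}\prod_i\|\sigma_{\gamma_i}\|$.

A skeleton has at most twice as many lines as vertices. By induction, the density of a chain with $v$ vertices is therefore bounded by $K_1^ve^{-\alpha/2}$. A last use of \eqref{skel}, with $\iota=0$, bounds the graphs for $C^R$. All the integrals converge locally uniformly in $d$, so they are analytic.
\end{proof}

\subsection{The bosonic model}

\begin{proposition}\label{prop:B}
There is $t_0>0$, depending only on $V$, such that $B(t;d,X)$ is holomorphic for $|t|<t_0$, all $d\in\CC$ and all complex symmetric $X$.
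\end{proposition}

\begin{proof}
We use the following form of the spanning tree asymptotics of McKay and Lyons \cite{Mc,Ly}.

\begin{lemma}\label{lem:trees}
Fix $p$ and $\eta>0$. For large $k$, every $G$ in \eqref{Sk} satisfies $\det L_G\le\kappa^ke^{\eta k}$. Those with $\det L_G<\kappa^ke^{-4\eta k}$ make up a fraction of all pairings that tends to zero faster than any exponential in $k$.
\end{lemma}

We always have $1\le\det L_G\le4^k$. Moreover $|v(G)|\le K^k$, with $K$ depending only on $V$. The entries of $M_G$ are bounded by $1$, because $M_G$ is positive semidefinite and the external points have degree one. By the lemma, uniformly for $(d,X)$ in a compact set,
\[
|\mathcal S_k(d,X)|\le K^ke^{o(k)}(4k+p-1)!!/k!\le(16K)^ke^{o(k)}k! .
\]
So we can take $t_0=1/(16K)$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma \ref{lem:trees}]
Write $L_G=4-A$, where $A$ is the adjacency matrix of the internal vertices, a self-loop counting twice. Since $L_G>0$ and $A$ has non-negative entries, $\|A\|<4$. Thus, for $s\ge0$,
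\begin{equation}\label{logdet}
\frac1k\log\det(L_G+s)=\log(4+s)-\sum_{j\ge1}\frac{\tr A^j/k}{j(4+s)^j}.
\end{equation}
Let $w_j$ be the number of closed walks of length $j$ from a given vertex of the $4$-regular tree. Let $h(s)$ be the right side of \eqref{logdet} with $w_j$ in place of $\tr A^j/k$. Then $h$ is increasing, and $h(0)=\log\kappa$ \cite{Mc,Ly}.

Projecting walks from the universal cover shows that $(A^j)_{vv}\ge w_j$ whenever $v$ is at distance more than $j$ from the external points. For fixed $j$, this excludes a bounded number of vertices. All terms in the sum in \eqref{logdet} are non-negative, so truncating it at $s=0$ gives the upper bound.

For the lower bound, merge the external points into one vertex $o$. Then $\det L_G$ counts spanning trees. Also, $\det(L_G+s)$ counts spanning forests with a root in each component not containing $o$, with weight $s$ per root. A forest with $j$ roots arises from a spanning tree by deleting $j$ of its $k$ lines and choosing $j$ vertices. Therefore
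\begin{equation}\label{forest}
\det(L_G+s)\le\det L_G\sum_j\binom kj^2s^j\le e^{2k\sqrt s}\det L_G .
\end{equation}
Choose $s$ with $2\sqrt s=\eta$, and then $J$ such that the terms $j>J$ in \eqref{logdet} add up to at most $\eta$.

Call a cycle short if its length is at most $J$. Suppose that a maximal family of vertex-disjoint short cycles has fewer than $\beta k$ members. Every short cycle meets this family, so at most $K_J\beta k$ vertices are within distance $J$ of a short cycle. At any other vertex, every closed walk of length $j\le J$ lifts to a closed walk, so $(A^j)_{vv}\le w_j$. For $\beta>0$ small, \eqref{logdet} and \eqref{forest} then give $k^{-1}\log\det L_G\ge h(s)-4\eta\ge\log\kappa-4\eta$.

Finally, a uniformly random pairing contains $i\le k$ prescribed lines with probability at most $(2k)^{-i}$. There are at most $(16k)^j$ possible cycles of length $j$. So the probability of having $q=\lceil\beta k\rceil$ vertex-disjoint short cycles is at most $(J8^J)^q/q!$, which is super-exponentially small.
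\end{proof}

\section{The fermionic model at $d=-4$}\label{sec5}

\subsection{Grassmann coordinates}\label{sec5.1}

Let $\theta_1,\bar\theta_1,\theta_2,\bar\theta_2$ be Grassmann generators. Set
\[
u_i=\bar\theta_i\theta_i,\qquad u=u_1+u_2,\qquad\Delta=\sum_i\partial_{\theta_i}\partial_{\bar\theta_i},
\]
and let $\int$ extract the coefficient of $u_1u_2$. The \emph{degree} of a field component refers to these generators. We have
\begin{equation}\label{rules}
\Delta u=2,\qquad\Delta u^2=2u,\qquad\Delta(uz)=z\quad\text{for $z$ of degree one}.
\end{equation}
The operator $e^{\alpha\Delta}$ has the kernel
\begin{equation}\label{heat}
\prod_{i}\big[\alpha+(\bar\theta_i-\bar\theta_i')(\theta_i-\theta_i')\big]
=\alpha^2\exp\Big[\frac1\alpha\sum_i(\bar\theta_i-\bar\theta_i')(\theta_i-\theta_i')\Big].
\end{equation}
Put this kernel on each line of a connected graph $G$, and integrate over all vertices but one. By the matrix-tree theorem, each value of $i$ contributes a factor $U_G(\alpha)$. The result is $U_G^2$, as in \eqref{amp} at $d=-4$. The integral over the last vertex vanishes.

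Since $(1-\Delta)^{-1}=\int_0^\infty e^{-\alpha}e^{\alpha\Delta}d\alpha$, the series at $d=-4$ are generated by the action \eqref{action}, with the present meaning of $\int$ and $\Delta$. The partition function equals $1$. Each field is a polynomial in the generators, with sixteen coefficients. Those of even degree have the statistics of the field, and those of odd degree have the opposite statistics. All expectations below are formal series in the coupling, computed by Wick's rule.

\subsection{Large orders}

\begin{proposition}\label{prop:F4}
At $d=-4$, the Borel transforms of $P$ and $C^R$ are not entire.
\end{proposition}

Theorem \ref{Th1} follows at once from this statement, Proposition \ref{prop:F} and Lemma \ref{lem:transfer}(i).

\begin{proof}
Let $O_4=(\bar\psi\psi)^2(0)$. With $(a)_k=a(a+1)\cdots(a+k-1)$, define
\[
\mu_k=2^k(N)_k(N-2)_k/k!\ \asymp\ 2^kk!\,(k+1)^{2N-4}.
\]
Note that $\mu_k/\mu_{k-1}\sim2k$. The main input is the following.

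\begin{lemma}\label{lem:inst}
There is $s\neq0$ such that $\langle O_4\rangle_k=(-1)^k\mu_k(s+o(1))$. Moreover, $\chi_k=o(\mu_k)$.
\end{lemma}

Assume the lemma. Since $kP_k=-\langle O_4\rangle_{k-1}$, the claim for $P$ follows. At $d=-4$, a vacuum graph of order $k$ is proportional to $(m^2)^{-4k-2}$, and $C$ is obtained by differentiating twice in $m^2$. Thus
\begin{equation}\label{Ck}
C_k=(4k+2)(4k+3)P_k=(-1)^k\mu_k(8s+o(1)).
\end{equation}

To pass to $C^R$ we argue in the spirit of \cite{Be}. Since $\binom kj\ge2^j$ for $j\le k/2$, there is $A$ with $\sum_j\mu_j\mu_{k-j}\le A\mu_k$. So the norm $\|f\|=\sup_k|f_k|/\mu_k$ satisfies $\|fg\|\le A\|f\|\|g\|$. The closure $\mathfrak B$ of the polynomials is then an algebra. It consists of the series with $f_k=o(\mu_k)$, so it contains $\chi$. By \eqref{CR},
\[
C=\sum_jC^R_j\,\lambda^j\chi^{4j+4},\qquad\|\lambda^j\chi^{4j+4}\|\le(A\|\chi\|)^{4j+4}/\mu_j .
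\]
If the Borel transform of $C^R$ were entire, this sum would converge in norm. Then $C\in\mathfrak B$, contrary to \eqref{Ck}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inst}]
\emph{Step 1: the commuting components.} Write the $N$-component field as $(\psi,\bar\psi)=\eta+Z$. Here $\eta$ has even degree and Grassmann coefficients, while
\[
Z=(1+u)z+u\zeta,
\]
with $z,\zeta$ of degree one and commuting coefficients. We use the notation $\bar zz$, $\bar Z\eta$, etc., as for $\bar\psi\psi$. By \eqref{rules}, the free action is
\[
\int\bar\eta(1-\Delta)\eta+\int u\,\bar zz-\int u\,\bar\zeta\zeta .
\]
So $\eta,z,\zeta$ are independent in the free expectation $\EE$. The interaction is $\lambda(Q_0+Q_2+Q_4)$, where
\[
Q_0=\int(\bar zz)^2,\qquad Q_2=\int\big[2\,\bar ZZ\,\bar\eta\eta+(\bar Z\eta+\bar\eta Z)^2\big],\qquad Q_4=\int(\bar\eta\eta)^2 .
\]

In Appendix \ref{appA} we realize $z$ as an ordinary Gaussian vector, for which $Q_0\ge0$ and
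\begin{equation}\label{moments}
\EE\,Q_0^k/k!=\mu_k .
\end{equation}
Let $\EE_k$ be the probability measure with density proportional to $Q_0^k$. Let $z_*$ be the configuration with $z_j=\theta_j$ and $\bar z_j=\bar\theta_j$ for $j=1,2$, all other components being zero. We also show there that
\begin{equation}\label{conc}
\lim_{k\to\infty}k^{-j}\,\EE_k\,\pi(z)=\pi^0(z_*)
\end{equation}
for every polynomial $\pi$ of order at most $2j$ whose homogeneous part $\pi^0$ of order $2j$ is $Sp(N)$ invariant.

\smallskip
\emph{Step 2: asymptotics.} Let $O$ be an $Sp(N)$ invariant polynomial in $\eta$. One example is $O_4$, which is quartic in $\eta$. Another is the quadratic polynomial
\[
O_2=\frac1N\sum_j\Big[\psi_j(0)\int\bar\psi_j+\Big(\int\psi_j\Big)\bar\psi_j(0)\Big],\qquad\text{for which}\quad\langle O_2\rangle=\chi .
\]
Since $Q_2+Q_4$ is nilpotent,
\[
\EE_{\eta,\zeta}\big[Oe^{-\lambda(Q_2+Q_4)}\big]=\sum_j\lambda^j\pi_j(z)
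\]
is a finite sum. The polynomial $\pi_j$ has order at most $2j$, and $\pi_j^0=\EE_\eta[O(-Q_2)^j]/j!$, evaluated at $\zeta=0$. By \eqref{moments},
\[
\langle O\rangle_k=\sum_j(-1)^{k-j}\mu_{k-j}\,\EE_{k-j}\,\pi_j .
\]
Using \eqref{conc} and $\mu_{k-j}/\mu_k\sim(2k)^{-j}$, we find
\[
\lim_{k\to\infty}\frac{\langle O\rangle_k}{(-1)^k\mu_k}=\sum_j\big(-\tfrac12\big)^j\pi^0_j(z_*)=\EE_\eta\big[Oe^{Q_2/2}\big]\Big|_{Z=Z_*},\qquad Z_*:=(1+u)z_* .
\]
Up to a non-zero constant, this is the Berezin integral $\int d\eta\,Oe^{-\mathcal Q(\eta)}$. Here $\mathcal Q$ is the part of the action quadratic in $\eta$, at $\lambda=-1/2$ and $Z=Z_*$.

\smallskip
\emph{Step 3: zero modes.} At $\lambda=-1/2$ the field equation is $(1-\Delta)\psi=(\bar\psi\psi)\psi$, and likewise for $\bar\psi$. The configuration $Z_*$ solves it: $\bar Z_*Z_*=u+2u^2$, and both sides equal $uz_*$. The kernel of $\mathcal Q$ consists of the solutions of even degree of the linearized equation. This has the form
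\begin{equation}\label{lin}
\Delta\eta=\eta-\mathcal N\eta,
\end{equation}
where $\mathcal N$ raises the degree by at least two. The components with $j\ge3$ decouple, and on them $\mathcal N$ is multiplication by $u+2u^2$.

Write $\eta=\eta^{(0)}+\eta^{(2)}+\eta^{(4)}$ according to the degree. A solution is determined by $\eta^{(0)}$. Indeed, if $\eta^{(0)}=0$, then $\eta^{(2)}=\Delta\eta^{(4)}$ is a multiple of $u$, and $\Delta\eta^{(2)}=0$. By \eqref{rules}, this forces $\eta=0$.

Next consider a component with $j\ge3$. The parts of degree zero and two of \eqref{lin} give $\eta^{(2)}=\frac12u\eta^{(0)}$ and $\eta^{(4)}=-\frac14u^2\eta^{(0)}$. The part of degree four then reads
\[
0=\eta^{(4)}-u\eta^{(2)}-2u^2\eta^{(0)}=-\tfrac{11}4u^2\eta^{(0)} .
\]
So these components vanish, and the kernel has dimension at most four.

On the other hand, by translation invariance, the four derivatives $\partial_{\theta_i}Z_*$, $\partial_{\bar\theta_i}Z_*$ lie in the kernel. Their values at the origin span the directions $\psi_1,\bar\psi_1,\psi_2,\bar\psi_2$. Thus the kernel has dimension exactly four, and these four components of $\eta^{(0)}$ are coordinates on it.

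Split the integration variables into the kernel and a complement, on which $\mathcal Q$ is non-degenerate. The four kernel variables must be supplied by $O$. Hence the integral vanishes for $O=O_2$. For $O=O_4$, it equals a non-zero Pfaffian times the integral of $O_4$ over the kernel. There $O_4=2\,\bar\psi_1\psi_1\bar\psi_2\psi_2(0)$, so the result is not zero.
\end{proof}

\section{The bosonic model at $d=-4$}\label{sec6}

In this section $V$ and $B$ are as in Theorem \ref{Th2}.

\begin{proposition}\label{prop:B4}
For $\eps$ small enough, there is a differential operator $\mathcal D$ in $X$, with constant coefficients, such that $\mathcal DB(\,\cdot\,;-4,0)$ does not continue along $[0,6]$.
\end{proposition}

Let us first deduce Theorem \ref{Th2}. Let $\mathcal E'$ be the set of $d$ for which $\mathcal DB(\,\cdot\,;d,0)$ continues along $[0,6]$. It does not contain $-4$. By Proposition \ref{prop:B} and Lemma \ref{lem:transfer}(ii), applied with $z=d$, it is polar.

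Now fix $d\notin\mathcal E'$, and apply Lemma \ref{lem:transfer}(ii) with $z=X$. If $B(\,\cdot\,;d,X)$ continued along $[0,6]$ for a non-pluripolar set of $X$, it would do so jointly in $(t,X)$. Then $\mathcal DB(\,\cdot\,;d,0)$ would continue as well, which is excluded. So the set of such $X$ is pluripolar, and its real points form a null set. This proves Theorem \ref{Th2}.

\begin{proof}[Proof of Proposition \ref{prop:B4}]
\emph{Step 1: reduction to a two-dimensional integral.} On the space of Section \ref{sec5.1}, consider a two-component bosonic field with covariance $e^\Delta$ and interaction $g\int V(\phi)$. By \eqref{heat}, a graph with external points $\theta^{(1)},\dots,\theta^{(8)}$ has the amplitude
\[
(\det L_G)^2\exp\sum_{i,j,l}(M_G)_{jl}\,\bar\theta_i^{(j)}\theta_i^{(l)} .
\]
So the eight-point function of this field is \eqref{Sk} at $d=-4$, with $\lambda=\kappa^2g$ and with the nilpotent argument $X_{jl}=-\frac12\sum_i(\bar\theta_i^{(j)}\theta_i^{(l)}+\bar\theta_i^{(l)}\theta_i^{(j)})$.

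Let $O_8$ be the product of the eight Grassmann coefficients of degree one of $\phi_1$ and $\phi_2$. Up to a sign, $\langle O_8\rangle$ is the coefficient of a monomial in the eight-point function. It therefore equals $\mathcal D\mathcal S$ at $d=-4$, $X=0$, for a suitable $\mathcal D$. Since $0.51\,\kappa^2<6$, it suffices to show that the Borel transform of $\langle O_8\rangle$ with respect to $g$ does not continue along $[0,0.51]$.

For $a\in\RR^2$, let $W=V''(a)$ be the Hessian, and set $D_\pm=\det(1\pm W)$. In Appendix \ref{appB} we show that $\pm\langle O_8\rangle$ is the Laplace expansion at $a=0$ of
\begin{equation}\label{2d}
\frac1g\int d^2a\,J(a)\,e^{-S(a)/g},\qquad J=\frac1{2\pi}D_+^{-5/2}D_-^{-1/2},\qquad S=\tfrac12\,a\cdot f(W)a,
\end{equation}
where
\begin{equation}\label{f}
f(w)=\Big(1+\frac w3\Big)^2\,\frac{1+w}{1-w}=\frac{32}{9(1-w)}-\frac{23+8w+w^2}9 .
\end{equation}
For small $t>0$, let $b(t)=\frac d{dt}\int_{S<t}J\,d^2a$, the integral being taken near $a=0$. By the analytic Morse lemma, $b$ is analytic at $0$. Since $g^{-1}\int_0^\infty t^ke^{-t/g}dt=k!g^k$, the function $b$ is the Borel transform in question. We will show that it blows up at a point $t_*\in(0.49,0.51)$.

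\smallskip
\emph{Step 2: coordinates.} Put $a=(x,\sqrt\eps\,y)$. Then
\[
W_{11}=\eps(12x^2-y^2),\qquad W_{12}=-2\sqrt\eps\,xy,\qquad W_{22}=y^2-x^2 .
\]
The determinant $D_-=(1-W_{11})(1+x^2-y^2)-4\eps x^2y^2$ factors as $(Y^2-y^2)(1+O(\eps))$, with $Y(x)^2=1+x^2+O(\eps)$. Set $y=Y\sin\vt$.

In this step, $O(\eps)$ denotes an analytic function of $x^2$ and $\sin^2\vt$, real for real arguments, and bounded by a constant times $\eps$ for $|\re x|<2$, $|\im x|<1/2$, $|\im\vt|<1$. We have the identity
\[
a\cdot(1-W)^{-1}a=\frac{x^2}{1-W_{11}}+\frac{\eps y^2(1-W_{11}-2x^2)^2}{(1-W_{11})D_-}.
\]
Together with \eqref{f}, it gives
\begin{equation}\label{Sform}
S=S_0+\frac{\eps\,\delta^2}{\cos^2\vt},\qquad S_0=\frac{x^2}2+O(\eps),\qquad\delta=\frac43\sin\vt\,\big(1-2x^2+O(\eps)\big).
\end{equation}
Moreover $J\,d^2a=\frac12\,j\,dx\,d\vt$, where
\begin{equation}\label{j}
j=\frac{\sqrt\eps}\pi\,(1+O(\eps))\,D_+^{-5/2},\qquad D_+=1-x^2+(1+x^2)\sin^2\vt+O(\eps).
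\end{equation}

On the region $\mathcal R=\{|x|\le2/3,\ |y|<Y\}$, both matrices $1\pm W$ are positive definite. For $|w|<1$, \eqref{f} gives
\[
(wf)'=1+\frac{16}3w+\frac{w^2}9\Big[\frac{32(3-2w)}{(1-w)^2}-3\Big]\ge1+\frac{16}3w .
\]
Now $W$ is homogeneous of degree two, and $a\cdot Wa=12V\ge0$. It follows that, on $\mathcal R$,
\[
a\cdot\nabla S=a\cdot(wf)'(W)\,a\ge|a|^2 .
\]
So $0$ is the only critical point of $S$ in $\mathcal R$, and $S>0$ elsewhere in $\mathcal R$. By \eqref{Sform}, the set $\{a\in\mathcal R:S\le0.21\}$ is a compact subset of the interior of $\mathcal R$. Hence the image under $S$ of the finite measure $J\,d^2a$ on $\mathcal R$ has an analytic density on $[0,0.21)$, which continues $b$.

\smallskip
\emph{Step 3: a contour representation.} The real integral cannot be used for all $t<1/2$, because $\delta$ vanishes near $x^2=1/2$. To go further, consider the Cauchy transform
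\[
F(t)=\int_{\mathcal R}\frac{J\,d^2a}{S-t}=\int_0^{2/3}dx\int_0^\pi d\vt\,\frac j{S-t},\qquad t\notin[0,\infty),
\]
where we used evenness in $x$ and $\pi$-periodicity in $\vt$. For real $t$ near $0.15$,
\begin{equation}\label{jump}
2\pi i\,b(t)=F(t+i0)-F(t-i0).
\end{equation}
Use $c=\cos\vt$ as a coordinate near $\vt=\pi/2$. Let $\mathcal K$ be the path obtained from $[0,\pi]$ by replacing the portion $|c|\le1/4$ with the half circle $|c|=1/4$, $\im c\ge0$. On $\mathcal K$ we have $S=x^2/2+O(\eps)$. In the disk $|c|\le1/2$, the functions $S_0,\delta,j$ are analytic and even in $c$, for all complex $x$ considered in Step 2.

Write $w^2=x^2/2-t$. All the paths of $x$ and $t$ used below are independent of $\eps$ and keep $w$ in a fixed compact subset of $\CC\setminus\{0\}$; we take $\eps$ small accordingly. By Rouch\'e's theorem, $c^2(S-t)=c^2(S_0-t)+\eps\delta^2$ has exactly two zeros $\pm c_*$ in $|c|\le1/4$. We take $c_*$ to be the unique small solution of
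\[
c=\frac{i\sqrt\eps\,\delta}w\Big(1+\frac{S_0-x^2/2}{w^2}\Big)^{-1/2}.
\]
By the contraction principle it is analytic in $(x,w)$, also where $\delta$ vanishes. At $c=c_*$,
\[
c\,\partial_cS=2(S_0-t)+c\,\partial_cS_0+2\eps\delta\,c^{-1}\partial_c\delta=2w^2+O(\eps).
\]
Therefore the residue
\[
\varrho(x,w)=\frac{c\,j}{\sqrt{1-c^2}\;c\,\partial_cS}\bigg|_{c=c_*}
\]
is analytic in $(x,w)$ as well.

Let $t$ be near $i$ or $-i$, let $x\in[0,2/3]$, and choose $\re w>0$. Then $\im c_*>0$, and the residue theorem gives
\begin{equation}\label{F}
F(t)=\int_0^{2/3}dx\Big[\int_{\mathcal K}\frac{j\,d\vt}{S-t}+2\pi i\,\varrho(x,w)\Big].
\end{equation}
Let $\mathcal C$ be the circle with diameter $[0,2/3]$. For $t$ near $i$, move the $x$ integration to the lower half of $\mathcal C$. Formula \eqref{F} then continues along the segment from $i$ to $0.15$, and gives $F(t+i0)$. Starting from $-i$ and using the upper half of $\mathcal C$, we obtain $F(t-i0)$ in the same way. By \eqref{jump}, for $t$ near $0.15$,
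\begin{equation}\label{b}
b(t)=\int_{\mathcal K}\frac j{\partial_xS}\big(x(t,\vt),\vt\big)\,d\vt+\int_{\mathcal C}\varrho(x,w)\,dx .
\end{equation}
In the first term, $x(t,\vt)=\sqrt{2t}+O(\eps)$ is the simple root of $S=t$ inside $\mathcal C$. In the second, $\mathcal C$ is traversed counterclockwise from $0$ to $0$. There $w$ is the branch of $(x^2/2-t)^{1/2}$ in $\re x\ge0$ that is cut along $[0,\sqrt{2t}]$ and positive at $x=2/3$.

\smallskip
\emph{Step 4: the singularity.} In the second term of \eqref{b}, deform $\mathcal C$, keeping its endpoints fixed, into the polygon with vertices $0,\,-\frac i4,\,\frac32-\frac i4,\,\frac32+\frac i4,\,\frac i4,\,0$. On this polygon $w\neq0$ for all $t\in[0.15,0.6]$. So the second term continues analytically along this interval. The same is true of $x(t,\vt)$, and of the contribution of the half circle of $\mathcal K$ to the first term.

On the real part of $\mathcal K$, the integrand is $D_+^{-5/2}$ times a function which is analytic and strictly positive for $t\in[0.15,0.6]$. By \eqref{j},
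\[
D_+=1-2t+(1+2t)\sin^2\vt+O(\eps).
\]
Let $t_*$ be the first $t\ge0.15$ at which $D_+$ vanishes at some real $\vt_*\in\mathcal K$. Then $t_*=1/2+O(\eps)$, and $b$ continues analytically along $[0,t_*)$. At $t=t_*$ we have $0\le D_+\le K|\vt-\vt_*|$, so $D_+^{-5/2}$ is not integrable. By Fatou's lemma, $b(t)\to+\infty$ as $t\uparrow t_*$.
\end{proof}

\appendix

\section{Proof of \eqref{moments} and \eqref{conc}}\label{appA}

For $q=(a,b)\in\CC^r\times\CC^r$, let $q^\dagger=(-b^*,a^*)$, where the star denotes complex conjugation. The vector $q^\dagger$ is orthogonal to $q$ and has the same norm. We parametrize the $N$-component field $z$ as
\[
z=\sum_{i=1,2}\big(q_i\theta_i+q_i^\dagger\bar\theta_i\big),\qquad q_1,q_2\in\CC^N .
\]
Multiplying out, we get
\[
\bar zz=|q_1|^2u_1+|q_2|^2u_2+A\,\bar\theta_1\theta_2+A^*\,\bar\theta_2\theta_1+A'\,\theta_1\theta_2+A'^*\,\bar\theta_1\bar\theta_2,
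\]
with $A=\langle q_1,q_2\rangle$ and $A'=-\langle q_1^\dagger,q_2\rangle$. Hence $\int u\,\bar zz=|q_1|^2+|q_2|^2$. So Wick's rule for $z$ is that of two independent standard complex Gaussian vectors. Furthermore
\[
Q_0=2\big(|q_1|^2|q_2|^2-|A|^2-|A'|^2\big)=2|q_1|^2|q_2^\perp|^2,
\]
where $q_2^\perp$ is the component of $q_2$ orthogonal to $q_1$ and $q_1^\dagger$. The variables $|q_1|^2$, $|q_2^\perp|^2$ and $|q_2-q_2^\perp|^2$ are independent Gamma variables, with parameters $N$, $N-2$ and $2$. This gives \eqref{moments}.

Under $\EE_k$ the parameters become $N+k$, $N-2+k$ and $2$. So all moments of $z/\sqrt k$ stay bounded. Also, $z/\sqrt k$ approaches in probability the set where $q_1,q_1^\dagger,q_2,q_2^\dagger$ are orthonormal. Any such quadruple extends to an orthonormal basis made of pairs $q,q^\dagger$. This set is therefore a single orbit of the group of unitary maps commuting with $\dagger$, which is the compact form of $Sp(N)$. It contains $z_*$, and \eqref{conc} follows.

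\section{Proof of \eqref{2d}}\label{appB}

Decompose the field by degree,
\[
\phi=a+\xi+(bu+A)+\xi'+c\,u_1u_2 .
\]
Here $\xi$ and $\xi'$ have degree one and three, and $A$ has degree two with $\Delta A=0$, or equivalently $uA=0$. For each component of $\phi$, $A$ has five coefficients.

The even and odd parts are independent in the free expectation, and \eqref{heat} gives $\EE\,O_8=\pm1$. In the presence of $O_8$ we can set $\xi=0$ in the interaction. This also removes $\xi'$, which contributes to $\int V(\phi)$ only together with $\xi$. So $\pm\langle O_8\rangle$ is the normalized formal Gaussian integral over $a,b,c,A$, with action
\[
\tfrac12\int\phi\cdot e^{-\Delta}\phi+g\int V(\phi)=\Phi\cdot c+b\cdot Hb-2\,b\cdot c+\tfrac12\,c\cdot c+\tfrac12\int A\cdot HA,
\]
where $\Phi=a+gV'(a)$ and $H=1+gV''(a)$.

At fixed $a$ this is quadratic in $A,b,c$. The $A$ integral gives $(\det H)^{-5/2}$. The $c$ integral leaves the action $-b\cdot(2-H)b+2\,b\cdot\Phi-\frac12\Phi\cdot\Phi$. The $b$ integral then gives $\det(2-H)^{-1/2}$ and the action
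\[
\Phi\cdot(2-H)^{-1}\Phi-\tfrac12\Phi\cdot\Phi=\tfrac12\,\Phi\cdot H(2-H)^{-1}\Phi .
\]
At $g=0$ this is $|a|^2/2$, which fixes the normalization $d^2a/(2\pi)$. By homogeneity, $V'(a)=V''(a)a/3$. Rescaling $a\to a/\sqrt g$ yields \eqref{2d} and \eqref{f}.

\end{document}
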